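\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Loc}{\mathcal{L}oc}
\newcommand{\Higgs}{\mathcal{H}iggs}
\newcommand{\Fr}{\mathrm{Fr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of tamely ramified geometric Langlands]{A short proof of the tamely ramified geometric Langlands correspondence in positive characteristic}
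\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shen's tamely ramified geometric Langlands correspondence for $GL_n$ in characteristic $p>n$, including the Hecke eigenvalue property. The marked points are handled by two formulas. The first is an explicit basis for the functions on the normalized spectral curve. The second removes the pole of a connection with nilpotent residue by adding its $p$-curvature. The kernel of the equivalence is the unique normalized Hecke eigensheaf, and after a finite flat base change it becomes the Poincar\'e bundle. The proof uses no resolution of spectral curves, no non-abelian Hodge theorem, no dimension estimate for the nilpotent cone, and no tensor structures on Azumaya algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric Langlands in positive characteristic}
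The geometric Langlands correspondence relates $\cD$-modules on the stack of bundles on a curve to quasi-coherent sheaves on the stack of local systems. In characteristic $p$, crystalline differential operators form an Azumaya algebra on the Frobenius twist of the cotangent bundle \cite{BMR}. Bezrukavnikov and Braverman \cite{BB} used this to realize the correspondence for $GL_n$, over the locus of smooth spectral curves, as a twisted Fourier--Mukai transform. Their theorem has been extended to integral spectral curves \cite{Gr}, to reductive groups \cite{CZ}, and to twisted differential operators \cite{Tr}. The tamely ramified case was proved by Shen \cite{Sh}. Our purpose is to simplify the proof of Shen's theorem.

\subsection{The tamely ramified correspondence}\label{ss:statement}
Let $k$ be an algebraically closed field of characteristic $p>n$, and $X$ a connected smooth projective curve of genus $g$ over $k$. Fix a finite set $D\subset X$ and a parabolic subgroup $P_q\subseteq GL_n$ for each $q\in D$. Put $X^\circ=X\setminus D$. As in \cite{Sh}, one of the following is assumed:
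\begin{enumerate}
\item $g\geq2$;
\item $g=1$, and either at least two of the $P_q$ are proper, or $D=\{q\}$, $P_q$ is a Borel subgroup and $n\geq3$;
\item $g=0$, $|D|\geq4$, and every $P_q$ is a Borel subgroup.
\end{enumerate}

Let $\Bun$ be the stack of rank $n$ vector bundles on $X$ with a flag of type $P_q$ at each $q$. Let $\Higgs$, resp.\ $\Loc$, classify such bundles with a Higgs field, resp.\ a connection, having simple poles along $D$ and residues nilpotent with respect to the flags. Then $\Higgs=T^*\Bun$. Denoting Frobenius twists by a prime, we have Hitchin maps $\Higgs\to B$ and $\Loc\to B'$, where $B$ is the parabolic Hitchin base. For an open subset $B^0\subseteq B$, write $\Higgs^0$ and $\Loc^0$ for the corresponding open substacks. Write $\cD^0_{\Bun}$ for the restriction to $(\Higgs^0)'$ of the algebra $\cD_{\Bun}$ of crystalline differential operators.

In Section \ref{ss:base} we define a dense open subset $B^{\mathrm{sm}}\subseteq B$ which contains the open subset used in \cite{Sh}. The following two statements therefore include \cite[Theorems 1.1 and 1.2]{Sh}.

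\begin{theorem}\label{thm:main}
Let $B^0$ be any open subset of $B^{\mathrm{sm}}$. There is an $\cO_{\Loc^0}\boxtimes\cD^0_{\Bun}$-module $\cP$ whose Fourier--Mukai functor
\[
\Phi_{\cP}:D^b(\on{QCoh}(\Loc^0))\longrightarrow D^b(\cD^0_{\Bun}\text{-}\mathrm{mod})
\]
is an equivalence.
\end{theorem}

Let $\mathrm H$ be the Hecke functor of length one modifications at points of $X^\circ$ (Section \ref{ss:hecke}). Let $\mathrm W$ be the functor of tensoring with the universal connection on $\Loc^0\times X^\circ$. Let $\Phi_{\cP,X^\circ}$ be the transform with kernel $\cP$ on modules carrying an additional action of $\cD_{X^\circ}$.

\begin{theorem}\label{thm:hecke}
There is an isomorphism $\mathrm H\circ\Phi_{\cP}\cong\Phi_{\cP,X^\circ}\circ\mathrm W$.
\end{theorem}

\subsection{Summary of the proof}
Like \cite{BB} and \cite{Sh}, we rely on the Azumaya property, on an identity between tautological $1$-forms given by the Hecke correspondence, and on Mukai's theorem. No result of \cite{Sh} is used. The simplifications are in the following three steps.

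\emph{Higgs bundles.} The spectral curve $y^n+b_1y^{n-1}+\dots+b_n=0$ is singular over $q$ unless $P_q$ is a Borel subgroup. Generic Hitchin fibers are Picard stacks of normalized spectral curves \cite{SS,SWW}. In \cite{Sh} this is proved in families by a sequence of blow-ups, lifting the spectral sheaf at each stage; see also \cite{LL}. We instead write down the functions
\[
\frac{y^{i-1}+b_1y^{i-2}+\dots+b_{i-1}}{x^{m_i-1}},\qquad 1\leq i\leq n,
\]
where $x$ is a coordinate at $q$ and $m_i$ is the order of vanishing imposed on $b_i$. Bases of this shape occur in Ore's theory of Newton polygons \cite{EMN}. What matters here is that the numerators are the differentials of the coefficients of the characteristic polynomial. It follows at once that these functions act on every family of parabolic Higgs bundles. It also follows that they span an algebra, whose spectrum is the required family of curves $C\to B$.

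\emph{Connections.} In \cite{Sh}, the structure of $\Loc^0$ is deduced from a logarithmic non-abelian Hodge theorem, proved using Tsen's theorem, Beauville--Laszlo gluing and deformation theory. That theorem has since been generalized and reproved \cite{LS,dCZ,Ba,Sh2}. We bypass it. If $\nabla$ has nilpotent residue and $p$-curvature $\psi=\nabla_{x\partial}^p-\nabla_{x\partial}$, then
\[
\nabla_{\partial}+x^{-1}\psi=x^{-1}\nabla_{x\partial}^{\,p}
\]
has no pole. This formula extends $\cD_{X^\circ}$ to an Azumaya algebra on all of $C'$, and $\Loc^0$ is its stack of splittings, just as in the unramified case \cite{BB,Gr}. The same substitution appears in \cite[Section 4.3]{Sh} as the first step in constructing one connection on a formal disk. We apply it Zariski locally, and to all connections.

\emph{The kernel.} The proofs in \cite{BB,CZ,Sh} make the gerbe of differential operators into a commutative group stack and compute its dual. We characterize $\cP$ by the Hecke eigenvalue property. By the rigidity familiar from geometric class field theory, this determines $\cP$ up to unique isomorphism, so it suffices to construct it locally on the base. Locally it is the Poincar\'e bundle tensored with a connection $d+\omega$, for an invariant form $\omega$.

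Finally, we check that $\cD^0_{\Bun}$ is an Azumaya algebra by a local argument. This replaces the global dimension estimate of \cite[Section 5.1]{Sh}.

\subsection{Structure of the article}
Section \ref{s:higgs} constructs $C$ and identifies $\Higgs^0$ with its Picard stack. Section \ref{s:azumaya} collects what we need about differential operators. Section \ref{s:loc} describes $\Loc^0$ in terms of $C$. Section \ref{s:main} proves Theorems \ref{thm:main} and \ref{thm:hecke}.

\subsection{Notations and definitions}
Test schemes $S$ are of finite type over $k$, and a subscript $S$ denotes base change. The relative Frobenius is $\Fr:Y\to Y'$. A function $u$ on $Y$ has a twist $u'$ on $Y'$, with $\Fr^*u'=u^p$. We omit the prime on twists of morphisms.

When a point $q\in D$ is under discussion, $U$ is a neighborhood of $q$ with $U\cap D=\{q\}$, $x$ is an \'etale coordinate on $U$ vanishing only at $q$, and $\partial=d/dx$. We trivialize $\Omega_X(D)|_U$ by $dx/x$.

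Let $P=P_q$ be the stabilizer of the coordinate flag $0=V_0\subset\dots\subset V_s=k^n$, and put $n_j=\dim V_j/V_{j-1}$. An endomorphism is \emph{adapted} to a flag if it maps each $V_j$ into $V_{j-1}$. This is the condition imposed on residues in $\Higgs$ and $\Loc$. The adapted matrices form the nilradical $\mathfrak n$ of $\mathfrak p=\on{Lie}P$. Put
\[
\lambda_\nu=\#\{j:n_j\geq\nu\},\qquad \Lambda_\nu=\lambda_1+\dots+\lambda_\nu,\qquad m_i=\min\{\nu:\Lambda_\nu\geq i\}.
\]
The nonzero $\lambda_\nu$ form a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_r)$ of $n$. The sequence $m_1,\dots,m_n$ takes the value $\nu$ exactly $\lambda_\nu$ times. We write $m_i(q)$ when $q$ varies.

\section{Spectral data of parabolic Higgs bundles}\label{s:higgs}

\subsection{Basic constructions}
We begin with two lemmas of linear algebra. The first is a standard property of Richardson elements in type $A$.

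\begin{lemma}\label{lem:flag}
Let $N$ be an endomorphism of a rank $n$ vector bundle on $S$, locally conjugate to the nilpotent Jordan matrix of type $\lambda$. Then $N$ is adapted to exactly one flag of type $P$.
\end{lemma}

\begin{proof}
It suffices to show that for $S=\on{Spec}k$ the scheme of such flags is a reduced point. Arrange the standard basis in left-justified rows of lengths $n_1,\dots,n_s$. The columns have $\lambda_1,\dots,\lambda_r$ elements. Sending each vector to its predecessor in its column, and the first one to zero, gives an element of $\mathfrak n$ of type $\lambda$. So we may assume $N\in\mathfrak n$.

The centralizer $\mathfrak z\subseteq\mathfrak{gl}_n$ of $N$ has dimension $\sum n_j^2=\dim\mathfrak p-\dim\mathfrak n$. Since $[\mathfrak p,N]\subseteq\mathfrak n$, this forces $\mathfrak z\subseteq\mathfrak p$ and $[\mathfrak p,N]=\mathfrak n$. Thus every element of type $\lambda$ in $\mathfrak n$ has an open $P$-orbit, and any two are $P$-conjugate. If $\gamma^{-1}N\gamma\in\mathfrak n$, it follows that $\gamma\in\mathfrak z^\times P=P$. Hence there is one point. Its tangent space is $\{\xi:[\xi,N]\in\mathfrak n\}/\mathfrak p=(\mathfrak p+\mathfrak z)/\mathfrak p=0$.
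\end{proof}

For a polynomial $f=y^n+b_1y^{n-1}+\dots+b_n$, put
\[
Q_i=y^{i-1}+b_1y^{i-2}+\dots+b_{i-1}.
\]
Thus $Q_1=1$, $Q_{n+1}=f$ and $yQ_i=Q_{i+1}-b_i$.

\begin{lemma}\label{lem:div}
Let $t$ be a non-zero-divisor in a commutative ring $A$. Let $\phi\in M_n(A)$ be adapted modulo $t$, with characteristic polynomial $f$. Then for $1\leq i\leq n$,
\[
b_i\in t^{m_i}A\qquad\text{and}\qquad Q_i(\phi)\in t^{m_i-1}M_n(A).
\]
\end{lemma}

\begin{proof}
The first assertion is known (see \cite{BK}), and is proved as follows. Say that a standard basis vector has level $j$ if it lies in $V_j\setminus V_{j-1}$. The coefficient $b_i$ is a sum of terms $\pm\prod_{u\in I}\phi_{\sigma(u),u}$, where $\sigma$ permutes a set $I$ of $i$ basis vectors. Let $\nu$ be the number of $u\in I$ whose level is not lowered by $\sigma$. The term is divisible by $t^\nu$. Cutting the cycles of $\sigma$ at these places divides $I$ into $\nu$ chains, along each of which the level strictly decreases. Therefore $i\leq\sum_j\min(\nu,n_j)=\Lambda_\nu$, that is, $\nu\geq m_i$.

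Now apply the first assertion to $\phi+\epsilon t\xi$ over $A[\epsilon]/(\epsilon^2)$, where $\xi$ is any matrix. The adjugate of $y-\phi$ is $\sum_iQ_i(\phi)y^{n-i}$, so
\[
b_i(\phi+\epsilon t\xi)=b_i(\phi)-\epsilon t\on{tr}(Q_i(\phi)\xi).
\]
Hence $t^{m_i-1}$ divides $\on{tr}(Q_i(\phi)\xi)$ for all $\xi$.
\end{proof}

By Lemma \ref{lem:div}, the Hitchin map of $\Higgs$ takes values in the affine space
\[
B=\bigoplus_{i=1}^nH^0(X,K_i),\qquad K_i=\Omega_X^{\otimes i}\Big(\sum_{q\in D}(i-m_i(q))\,q\Big).
\]
Let $\Sigma\to X\times B$ be the universal spectral cover, defined by $f=0$ in the total space of $\Omega_X(D)$. Since $Q_i$ is monic of degree $i-1$, we have $\cO_\Sigma=\bigoplus_i\Omega_X(D)^{1-i}\,Q_i$ as a sheaf on $X\times B$. Enlarge it to
\begin{equation}\label{eq:R}
\cR=\bigoplus_{i=1}^n(\Omega_X\otimes K_i^{-1})\,Q_i\ \subset\ \cO_\Sigma(*D).
\end{equation}
This vector bundle equals $\cO_\Sigma$ over $X^\circ$. Near $q$ it has the basis $w_i=Q_i/x^{m_i-1}$, with $w_1=1$.

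\begin{prop}\label{prop:R}
The sheaf $\cR$ is a subalgebra of $\cO_\Sigma(*D)$. At each $q\in D$, multiplication by $y$ on $\cR/x\cR$ is given in the basis $(w_i)$ by the constant nilpotent Jordan matrix of type $\lambda$.
\end{prop}

\begin{proof}
We have
\[
yw_i=x^{m_{i+1}-m_i}w_{i+1}-x^{1-m_i}b_i\,w_1,
\]
where the first term is absent for $i=n$. So $y$ preserves $\cR$. Modulo $x$, it sends $w_i$ to $w_{i+1}$ if $m_{i+1}=m_i$, and to zero otherwise. This proves the second assertion.

By Lemma \ref{lem:flag}, the endomorphism $y$ of $\cR$ is adapted modulo $x$ in a suitable basis. Its characteristic polynomial is $f$, as one sees after inverting $x$. Lemma \ref{lem:div} now gives $w_i\cR\subseteq\cR$ for all $i$.
\end{proof}

\subsection{The open subset of the Hitchin base}\label{ss:base}

\begin{definition}
Let $\pi:C=\on{Spec}\cR\to X\times B$, a finite flat cover of degree $n$. Let $B^{\mathrm{sm}}\subseteq B$ be the open subset over which the flat projective family $C\to B$ is smooth.
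\end{definition}

For $i\geq2$, the integer $i-m_i(q)$ is nonnegative, is positive if $P_q$ is proper, and equals $i-1$ if $P_q$ is a Borel subgroup. The assumptions of Section \ref{ss:statement} therefore give
\begin{equation}\label{eq:deg}
\deg K_i\geq2g\qquad(2\leq i\leq n),
\end{equation}
with one exception: if $g=1$ and $D=\{q\}$, then $K_2\cong\cO(q)$. In all cases $\Omega_X\otimes K_i^{-1}$ has negative degree for $i\geq2$. By \eqref{eq:R}, $H^0(C_b,\cO)=k$ for all $b\in B(k)$, so the fibers of $C$ are connected.

The next proposition serves only to compare $B^{\mathrm{sm}}$ with the open set $B_P^0$ of \cite[Section 2.2]{Sh}, and to show that it is not empty. Conditions (a) and (b) are part of the definition of $B^0_P$.

\begin{prop}\label{prop:base}
The set $B^{\mathrm{sm}}$ is non-empty. It contains every $b\in B(k)$ such that:
\begin{enumerate}[(a)]
\item $\Sigma_b$ is smooth over $X^\circ$;
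\item at each $q\in D$, up to a unit of $k[[x,y]]$, we have $f=\prod_{\nu=1}^r(y^{\lambda_\nu}+c_\nu x)$, where the $c_\nu$ are units, and those belonging to equal parts of $\lambda$ have distinct constant terms.
\end{enumerate}
\end{prop}

\begin{proof}
Under (b), $\Sigma_b$ has $r$ smooth branches over $q$. The branches with indices $j<\nu$ meet with multiplicity $\lambda_\nu$. So the local ring of $\Sigma_b$ has colength
\[
\sum_\nu(\nu-1)\lambda_\nu=\sum_i(m_i-1)
\]
in its normalization. This is also its colength in the finite birational extension $\cR_b$. Hence $C_b$ is normal over $q$, and (a) and (b) imply $b\in B^{\mathrm{sm}}$.

If $n=1$, then $C=X\times B$. For $n\geq2$ we show that a general $b$ satisfies (a) and (b).

\emph{Condition} (a). If $g=0$ and $n=2$, then $f=y^2+b_2$, and it suffices that $b_2$ have simple zeros. In the other cases, $K_{n-1}$ and $K_n$ have no base point on $X^\circ$, by \eqref{eq:deg} and $K_1=\Omega_X$. Sections of $K_n$ also generate $1$-jets at $z\in X$ unless $K_n(-2z)\cong\Omega_X$. This happens for finitely many $z$ if $g\geq1$, and never if $g=0$ and $n\geq3$. Varying $b_{n-1}$ and $b_n$, we see that singularity at a given point of $T^*X^\circ$ imposes three independent affine conditions on $b$. The exceptions are the points of finitely many fibers, where it imposes at least two. So the $b$ violating (a) lie in a subset of dimension less than $\dim B$.

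\emph{Condition} (b). Let $\beta_\nu$ be the coefficient of $x^\nu y^{n-\Lambda_\nu}$ in $f$. Then $\beta_0=1$, and for $1\leq\nu\leq r$, $\beta_\nu$ is the value at $q$ of the section $b_{\Lambda_\nu}$ of $K_{\Lambda_\nu}$. These line bundles are globally generated. Indeed, only $K_n$ occurs if $P_q$ is a Borel subgroup; otherwise $g\geq1$ and \eqref{eq:deg} has no exception. Thus $(\beta_1,\dots,\beta_r)$ is a general point of $k^r$.

Let $\ell$ be a part of $\lambda$, with $\lambda_\nu=\ell$ exactly for $\nu_0<\nu\leq\nu_1$. A monomial $x^\nu y^{n-i}$ occurs in $f$ only if $i\leq\Lambda_\nu$. After the substitution $x=y^\ell u$, its degree in $y$ is at least $n+\ell\nu-\Lambda_\nu$. This bound is smallest exactly for $\nu_0\leq\nu\leq\nu_1$. So $f(y^\ell u,y)$, divided by a power of $y$, reduces at $y=0$ to $\sum_{\nu=\nu_0}^{\nu_1}\beta_\nu u^\nu$. This polynomial has $\nu_1-\nu_0$ simple nonzero roots. By Hensel's lemma each gives a factor $x-y^\ell u(y)$ of $f$. As $\ell$ varies we obtain $r$ distinct prime factors of the form required in (b). Setting $x=0$ shows that the remaining factor is a unit.
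\end{proof}

\subsection{The spectral correspondence}
From now on we fix an open subset $B^0\subseteq B^{\mathrm{sm}}$ and restrict $C$ to it. Let $C^\circ\subset C$ be the preimage of $X^\circ$. Let $J=\on{Pic}(C/B^0)$ be the Picard stack, and $e:B^0\to J$ its unit section.

\begin{theorem}\label{thm:higgs}
The functor $L\mapsto(\pi_*L,y)$ is an isomorphism $J\cong\Higgs^0$ over $B^0$. The composite of $e$ with the projection to $\Bun$ is constant.
\end{theorem}

\begin{proof}
Let $L$ be a line bundle on $C_S$. As $\pi$ is finite, $(\pi_*L,y)$ is isomorphic to $(\cR_S,y)$ locally on $X\times S$. So it is a Higgs bundle with characteristic polynomial $f$. By Proposition \ref{prop:R} and Lemma \ref{lem:flag}, its residues are adapted to unique flags. For $L=\cO$, the bundle \eqref{eq:R} and its residues do not depend on $b$, hence neither do the flags.

Conversely, let $(E,\phi)\in\Higgs^0(S)$. The algebra $\cR_S$ acts on $E(*D)$ with $y$ acting by $\phi$, and by Lemma \ref{lem:div} it preserves $E$. Thus $E=\pi_*L$ for an $S$-flat coherent sheaf $L$ on $C_S$. On each geometric fiber, $L$ is a torsion-free sheaf of rank one on a connected smooth curve. So $L$ is invertible. The two constructions are inverse to each other, also on morphisms, because $\cR$-linearity can be checked over $X^\circ$.
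\end{proof}

\section{Azumaya property of differential operators}\label{s:azumaya}

\subsection{The gerbe of differential operators}
A \emph{splitting} of a $\Gm$-gerbe is a section of it, or equivalently a twisted line bundle. Two splittings differ by a line bundle, and a splitting identifies twisted sheaves with ordinary ones. Any morphism of $\Gm$-gerbes is an isomorphism. A splitting of an Azumaya algebra of rank $d^2$ is a module which is locally free of rank $d$ over the center. These form a gerbe, whose twisted sheaves are the modules over the algebra.

Let $Y$ be a smooth variety and $D_Y$ its sheaf of crystalline differential operators. The central elements $v^p-v^{[p]}$, for vector fields $v$, make $D_Y$ into an Azumaya algebra $\cD_Y$ of rank $p^{2\dim Y}$ on $T^*Y'$ \cite[Theorem 2.2.3]{BMR}. Let $\cG_Y$ be its gerbe of splittings. For a morphism $\rho:Z\to Y$ of smooth varieties, the transfer bimodule $\rho^*D_Y$ gives an isomorphism
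\begin{equation}\label{eq:transfer}
\on{pr}^*\cG_Y\cong(d\rho)^*\cG_Z\qquad\text{on }(Z\times_YT^*Y)',
\end{equation}
compatible with composition and products \cite[Proposition 3.7]{BB}.

By smooth descent, $\cG_Y$ and \eqref{eq:transfer} are defined for smooth algebraic stacks. Crystalline $\cD$-modules on a smooth stack $Y$ are the $\cG_Y$-twisted sheaves on $T^*Y'$; see \cite[Section 2]{Tr} and \cite[Appendix B]{CZ}. As in \cite{BB,Sh}, the functors $\rho^!$ and $\rho_*$ are defined by pulling back to $(Z\times_YT^*Y)'$, applying \eqref{eq:transfer}, and pushing forward.

\subsection{The gerbe of a $1$-form}
For a $1$-form $\omega$ on a smooth stack $Z$, let $\cG(\omega)$ be the pull-back of $\cG_Z$ along the section $\omega':Z'\to T^*Z'$. If $Z$ is a scheme, its local splittings are the line bundles with a flat connection of $p$-curvature $v\mapsto\omega(v)^p$. We use three formal properties.

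\begin{enumerate}[(G1)]
\item Pull-back and tensor product of connections give identifications $\rho^*\cG(\omega)=\cG(\rho^*\omega)$ and $\cG(\omega_1)\otimes\cG(\omega_2)=\cG(\omega_1+\omega_2)$. The gerbe $\cG(0)$ is split by $(\cO,d)$.

\item Let $\theta_Y$ be the tautological form on $T^*Y$. For $\gamma:Z\to T^*Y$, restricting \eqref{eq:transfer} gives $\gamma^*\cG_Y\cong\cG(\gamma^*\theta_Y)$. For varieties this is explicit. A splitting $M$ of $\gamma^*\cD_Y$ is a sheaf on $Y\times_{Y'}Z'$ with a connection along $Y$. It is sent to its pull-back under $Z\to Y\times_{Y'}Z'$, with the pulled back connection.

\item Let $Z\to T$ be a smooth morphism of smooth schemes, and let $S$ be a $T$-scheme, viewed over $T'$ through $\Fr$. Splittings of $\cG(\omega)$ over $Z'\times_{T'}S$ are the same as line bundles on $Z_S$ with a flat connection \emph{relative to $S$} of $p$-curvature $v\mapsto\omega(v)^p$. This is compatible with (G1).
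\end{enumerate}

To see (G3), note that $Z'\times_{T'}S$ is the Frobenius twist of $Z_S$ over $S$. Restricting connections to $Z_S/S$ produces such relative objects locally. By Cartier descent \cite[Theorem 5.1]{Ka} they form a $\Gm$-gerbe, and restriction is a morphism to it from the pull-back of $\cG(\omega)$.

\subsection{Differential operators on quotient stacks}\label{ss:stacks}
Let a smooth affine group $G$ with Lie algebra $\mathfrak g$ act on a smooth variety $V$, with moment map $\mu:T^*V\to\mathfrak g^*$. Let $Y=[V/G]$, so that $T^*Y=[\mu^{-1}(0)/G]$. The module $D_V/D_V\mathfrak g$ descends to a $\cD$-module on $Y$, that is, to a $\cG_Y$-twisted coherent sheaf $\cN$. By definition \cite[Section 3.13]{BB},
\[
\cD_Y=\mathcal{E}nd(\cN)^{\mathrm{op}}.
\]
The following is a local form of \cite[Lemma 3.14]{BB}; see also \cite{BFG,Tr}. We include a proof to make clear that no global hypothesis on $Y$ is needed.

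\begin{lemma}\label{lem:azumaya}
Let $W\subseteq\mu^{-1}(0)$ be the open set of points whose stabilizer in $\mathfrak g$ is zero. Over $[W/G]'$, the twisted sheaf $\cN$ is locally free of positive rank. Consequently $\cD_Y$ is an Azumaya algebra there, and $\mathcal{H}om(\cN,-)$ identifies $\cG_Y$-twisted sheaves with $\cD_Y$-modules.
\end{lemma}

\begin{proof}
The map $\mu$ is smooth along $W$, so $W$ is smooth of codimension $\dim\mathfrak g$ in $T^*V$. The Rees algebra $D_\hbar$ of $D_V$ is a vector bundle on $T^*V'\times\mathbb A^1$, by means of the central elements $v^p-\hbar^{p-1}v^{[p]}$. Consider the Chevalley--Eilenberg complex $D_\hbar\otimes\bigwedge^\bullet\mathfrak g$. It has length $\dim\mathfrak g$ and computes $\on{Tor}^{U_\hbar}(D_\hbar,k[\hbar])$, where $U_\hbar$ is the Rees algebra of $U(\mathfrak g)$. The central elements $\xi^p-\hbar^{p-1}\xi^{[p]}$ of $U_\hbar$ kill $k[\hbar]$, hence kill the homology. They are the equations of $\mu^{-1}(0)'\times\mathbb A^1$.

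Near $W'\times\mathbb A^1$, the homology is thus supported in codimension at least the length of the complex. By the acyclicity lemma \cite{PS}, the complex is a resolution of $\cN_\hbar=D_\hbar/D_\hbar\mathfrak g$. By the Auslander--Buchsbaum formula, $\cN_\hbar$ has maximal depth on the smooth variety $W'\times\mathbb A^1$, so it is locally free. At $\hbar=0$ it is $\Fr_*\cO_W$, so its rank is everywhere positive. At $\hbar=1$ it is $D_V/D_V\mathfrak g$.
\end{proof}

\section{Spectral data of parabolic connections}\label{s:loc}

\subsection{Removing the pole}
Let $(E,\nabla)\in\Loc(S)$ and $q\in D$. Since $(x\partial)^{[p]}=x\partial$, the $p$-curvature is given over $U$ by the $\cO$-linear operator
\[
\psi=\nabla_{x\partial}^p-\nabla_{x\partial}=x^p\nabla_\partial^p .
\]

\begin{lemma}\label{lem:pole}
\mbox{}
\begin{enumerate}
\item The operator $\delta=\nabla_\partial+x^{-1}\psi$ preserves $E|_{U\times S}$.
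\item Locally along $q\times S$, there is a basis of $E$ in which $\psi$ is adapted modulo $x^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\nabla_{x\partial}$ acts on $E/xE$ by the residue $N$. As $N$ is adapted, $N^p=0$. Hence $\delta=x^{-1}\nabla_{x\partial}^p$ preserves $E$, and $\psi$ acts on $E/xE$ by $-N$.

For (2) we use the operator from the proof of \cite[Theorem 5.1]{Ka},
\[
T=\sum_{j=0}^{p-1}\frac{(-x)^j}{j!}\,\delta^j .
\]
It is $\cO_S$-linear, commutes with $\psi$, and is the identity modulo $x$. From $[\delta,x]=1$ we get $Tx=-x^p\delta^{p-1}$. So $T$ induces an $\cO_S$-linear section $E/xE\to E/x^pE$ commuting with $\psi$. It carries a basis of $E/xE$ compatible with the flag to a basis of $E/x^pE$ over $\cO_S[x]/(x^p)$ in which $\psi$ has the matrix $-N$. Lift this basis to $E$.
\end{proof}

If $\nabla_\partial=\partial+A$ in a local basis, then $\partial\psi=[\psi,A]$. So the coefficients of the characteristic polynomial of the $p$-curvature are killed by $\partial$, and come from $X'\times S$. Lemma \ref{lem:pole}(2) allows us to apply Lemma \ref{lem:div} to $\psi$ with $t=x^p=x'$. We conclude that these coefficients define a morphism $\Loc\to B'$, and that
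\begin{equation}\label{eq:acts}
\text{$\cR'_S$ acts on $E$, with $y'$ acting by $\psi$.}
\end{equation}

\subsection{An Azumaya algebra on $C'$}
Let $\iota:C^\circ\to T^*X^\circ$ be the tautological map, given near $q$ by $y\,dx/x$. Since $x$ divides $y^n$ on $C$, the form $y^p\,dx/x$ defines a map $\iota_q:C|_U\to T^*U$, regular also over $q$. Over $U\setminus q$ and $U$ respectively, the Azumaya algebras $\iota^*\cD_{X^\circ}$ and $\iota_q^*\cD_U$ are generated over $\cO_X\otimes_{\cO_{X'}}\cO_{C'}$ by one element, which commutes with $\cO_{C'}$. The relations, for $u\in\cO_X$, are
\begin{align*}
\iota^*\cD_{X^\circ}:&\qquad[\partial,u]=du/dx,\qquad\partial^p=y'/x^p;\\
\iota_q^*\cD_U:&\qquad[\delta,u]=du/dx,\qquad\delta^p=(y')^p/x^p.
\end{align*}
In the first algebra, Jacobson's formula gives
\[
\Big(\partial+\frac{y'}{x}\Big)^p=\partial^p+\frac{(y')^p}{x^p}+y'\,\frac{d^{p-1}}{dx^{p-1}}\Big(\frac1x\Big)=\frac{(y')^p}{x^p}.
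\]
So the substitution
\begin{equation}\label{eq:glue}
\delta=\partial+y'/x
\end{equation}
identifies the two algebras over $U\setminus q$. Doing this at each $q$ extends $\iota^*\cD_{X^\circ}$ to an Azumaya algebra $\cA$ of rank $p^2$ on $C'$.

The algebra $\cA$ is locally free of rank $p$ as a left module over $\cO_X\otimes_{\cO_{X'}}\cO_{C'}$. If $M$ is a splitting of $\cA$, after any base change, then locally $\cA\cong M^{\oplus p}$. Hence
\begin{equation}\label{eq:invertible}
\text{$M$ is invertible over (the base change of) $\cO_X\otimes_{\cO_{X'}}\cO_{C'}$.}
\end{equation}

\begin{theorem}\label{thm:loc}
For $S\to(B^0)'$, the functor $\pi_*$ identifies splittings of $\cA$ over $C'_S$ with $S$-points of $\Loc^0$ over $(B^0)'$.
\end{theorem}

\begin{proof}
Let $(E,\nabla)$ be such a point. By \eqref{eq:acts} and Lemma \ref{lem:pole}(1), the generators of $\cA$, which act on $E(*D)$, preserve $E$. So $E=\pi_*M$ for an $S$-flat coherent $\cA$-module $M$ on $C'_S$. On each geometric fiber $M$ is torsion-free, and it has rank $p$ because $\Fr_*E$ has rank $pn$. Thus $M$ is locally free of rank $p$, so it is a splitting.

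Conversely, let $M$ be a splitting and $E=\pi_*M$. By \eqref{eq:invertible}, $(E,y')$ is isomorphic to $(\Fr^*\cR'_S,y')$ locally on $X\times S$. In particular $E$ is a vector bundle of rank $n$. Its connection over $X^\circ$ has simple poles along $D$, because $x\partial=x\delta-y'$ lies in $\cA$. The $p$-curvature is $y'$, which has the prescribed characteristic polynomial. The residue at $q$ is $-y'$, so by Proposition \ref{prop:R} and Lemma \ref{lem:flag} it is adapted to a unique flag. The two constructions are inverse to each other, since $\cA$-linearity can be checked over $X^\circ$.
\end{proof}

\begin{prop}\label{prop:gerbe}
The form $\iota^*\theta_X$ extends to a $1$-form $\theta_C$ on the total space $C$. The isomorphism $\iota^*\cG_{X^\circ}\cong\cG(\theta_C)|_{(C^\circ)'}$ of \textup{(G2)} extends to an isomorphism between the gerbe of splittings of $\cA$ and $\cG(\theta_C)$.
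\end{prop}

\begin{proof}
Let $M$ be an \'etale local splitting of $\cA$, and $L$ its pull-back under $C\to X\times_{X'}C'$. By \eqref{eq:invertible}, $L$ is a line bundle. Property (G2) for $\iota$ gives a flat connection on $L$ over $X^\circ$, of $p$-curvature $v\mapsto(\iota^*\theta_X)(v)^p$. Property (G2) for $\iota_q$ gives a regular connection on $L$ over $U$. By \eqref{eq:glue}, the two differ by the regular form $y^p\,dx/x$. So the first connection is regular everywhere. Its $p$-curvature is then regular, and so is $\iota^*\theta_X$, since $C$ is smooth. The functor $M\mapsto L$ is the required morphism of $\Gm$-gerbes.
\end{proof}

Thus $\Loc^0$ is the stack of splittings of $\cG(\theta_C)$ along the fibers of $C'\to(B^0)'$.

\section{The tamely ramified geometric Langlands correspondence}\label{s:main}

\subsection{The algebra $\cD^0_{\Bun}$}\label{ss:D0}
The stack $\Bun$ is covered by open substacks $[V/GL_d]$, where $V$ is a flag bundle over a smooth open subset of a Quot scheme, and scalars act trivially on $V$. The algebra $\cD_{\Bun}$ is the pull-back of the algebra of Section \ref{ss:stacks} from the rigidification of $\Bun$, which is covered by the stacks $[V/PGL_d]$. This is the definition used in \cite{BB,Sh}.

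By Theorem \ref{thm:higgs}, the endomorphisms of a $k$-point of $\Higgs^0$ are $H^0(C_b,\cO)=k$. Its stabilizer in $\mathfrak{pgl}_d$ is therefore zero. Let $\theta$ be the restriction of $\theta_{\Bun}$ to the smooth stack $\Higgs^0=J$. Lemma \ref{lem:azumaya} and (G2) give the following.

\begin{prop}\label{prop:D0}
The algebra $\cD^0_{\Bun}$ is an Azumaya algebra on $J'$. Its modules are the $\cG(\theta)$-twisted sheaves.\qed
\end{prop}

\subsection{The tautological forms}\label{ss:forms}
Let $\cH$ classify inclusions $E\subset F$ of parabolic bundles, with the same flags, such that $F/E$ has length one and is supported at a point $z\in X^\circ$. The maps
\[
\rho_1:\cH\to\Bun,\qquad\rho_2:\cH\to X^\circ\times\Bun,
\]
given by $F$ and by $(z,E)$, are smooth of relative dimensions $n$ and $n-1$. So $\rho_1^*T^*\Bun$ and $\rho_2^*T^*(X^\circ\times\Bun)$ are closed substacks of $T^*\cH$. Let $Z$ be their intersection, with projections
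\[
\alpha_1:Z\to\Higgs,\qquad\alpha_2:Z\to T^*X^\circ\times\Higgs .
\]
Let $a:C\times_{B^0}J\to J$ be the map $(c,L)\mapsto L(c)$. The next lemma is the computation of \cite[Theorem 4.12]{BB} and \cite[Section 5.2]{Sh}.

\begin{lemma}\label{lem:Z}
The two maps $Z\to B$ agree. The preimage $Z^0$ of $B^0$ is isomorphic to $C^\circ\times_{B^0}J$, in such a way that $\alpha_1=a$ and $\alpha_2=\iota\times\on{id}$.
\end{lemma}

\begin{proof}
Take an $S$-point of $\cH$, a covector $\phi_F$ at $F$, and a covector $(\xi,\phi_E)$ at $(z,E)$. Deformations fixing $z$ are given by $H^1$ of the vector bundle of parabolic endomorphisms preserving both $E$ and $F$. By Serre duality, the two covectors agree on these deformations exactly when $\phi_E=\phi_F$ away from $z$. Assume this.

One tangent direction remains. Locally on $S$, choose a coordinate $t$ vanishing along $z$, and a basis $s_1,\dots,s_n$ of $E$ near $z$ such that $F=\langle t^{-1}s_1,s_2,\dots,s_n\rangle$. Let $\Pi$ be the projector onto $s_1$. Fixing $E$ and moving $z$ to $t=\epsilon$ replaces $F$ by $(1+\epsilon t^{-1}\Pi)F$. The covector $\phi_F$ takes the value $\on{Res}_z\on{tr}(t^{-1}\Pi\phi_F)$ on this deformation; this fixes our sign in Serre duality. That value is the eigenvalue of $\phi_F(\partial_t)$ on $F/E$. The other covector takes the value $\xi(\partial_t)$.

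So $Z$ classifies length one inclusions $E\subset F$ of parabolic Higgs bundles, and $\xi$ is the eigenvalue on $F/E$. Over $B^0$, by Theorem \ref{thm:higgs}, these are the inclusions $L\subset L(c)$ with $c\in C^\circ$, and $\xi=\iota(c)$.
\end{proof}

Write $\boxplus$ for the sum of the pull-backs of two forms to a fiber product. Then
\begin{equation}\label{eq:forms}
a^*\theta=\theta_C\boxplus\theta,\qquad e^*\theta=0 .
\end{equation}
Indeed, on the dense open substack $Z^0$ of the smooth stack $C\times_{B^0}J$, both sides of the first equality are the restriction of $\theta_{\cH}$. The second holds because $e$ lands in a single cotangent fiber, by Theorem \ref{thm:higgs}. By (G1) we obtain
\begin{equation}\label{eq:gerbes}
a^*\cG(\theta)=\cG(\theta_C)\boxtimes\cG(\theta),\qquad e^*\cG(\theta)=\cG(0).
\end{equation}

\subsection{The Fourier--Mukai transform on the Picard stack}
In this subsection only, $C\to S$ is any smooth projective family of geometrically connected curves, and $J$, $a$, $e$ are defined as before. The Deligne pairing $\langle N,L\rangle$ of two line bundles on $C$ is a line bundle on $S$. It is bimultiplicative, commutes with base change, and satisfies $\langle N,\cO(c)\rangle=c^*N$ for a section $c$ \cite[1.3]{De}. It defines the Poincar\'e bundle on $J\times_SJ$.

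\begin{theorem}[{\cite{Mu}; see \cite[Theorem 2.7]{BB} and \cite[Appendix A]{CZ}}]\label{thm:mukai}
The Poincar\'e bundle is the kernel of an autoequivalence of $D^b(\on{QCoh}(J))$.
\end{theorem}

Locally on $S$, $J$ is the product of the Jacobian, $\mathbb Z$ and $B\Gm$. The functor is Mukai's transform on the first factor, and it exchanges degrees with weights. Here and below, direct images are taken on each connected component and summed.

The next lemma is geometric class field theory for line bundles.

\begin{lemma}\label{lem:cft}
For a line bundle $N$ on $C$, there is a line bundle $M$ on $J$ with isomorphisms $a^*M\cong N\boxtimes M$ and $e^*M\cong\cO_S$, namely $M=\langle N,-\rangle$. These data are unique up to a unique isomorphism.
\end{lemma}

\begin{proof}
Existence follows from the properties of the pairing. For uniqueness we may assume that $N=\cO$, that $S$ is connected, and that $C$ has a section $c_0$.

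Since $a^*M\cong\cO\boxtimes M$, scalar automorphisms act on $M$ with the same weight $w$ on all components of $J$. Let $\mathcal U$ be the line bundle $L\mapsto c_0^*L$ on $J$. It has weight one, and $a^*\mathcal U\cong\cO(c_0)\boxtimes\mathcal U$. So $M_1=M\otimes\mathcal U^{-w}$ descends to the Picard scheme, and
\[
a^*M_1\cong\cO(-wc_0)\boxtimes M_1 .
\]
On a geometric fiber, $M_1$ is therefore invariant under translation by all $\cO(c-c_0)$. These points generate the Jacobian, so $M_1$ is algebraically trivial on each component. Its pull-back to $C$ under $c\mapsto\cO(c+(d-1)c_0)$ is $\cO(-wc_0)$, up to a line bundle from $S$. This must have degree zero, so $w=0$.

Pull-back to $C$ is an isomorphism from the dual of the relative Jacobian to the relative Jacobian \cite[Proposition 6.9]{MFK}. Hence, on the component of degree $d$, $M$ is the pull-back of a line bundle $M^{(d)}$ on $S$. The given isomorphisms amount to isomorphisms $M^{(d+1)}\cong M^{(d)}$ and $M^{(0)}\cong\cO_S$. Exactly one trivialization of $M$ is compatible with them.
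\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The following definition makes sense because of \eqref{eq:gerbes}.

\begin{definition}
Let $S\to(B^0)'$, and let $E$ be a splitting of $\cG(\theta_C)$ over $C'_S$. An \emph{eigensplitting} for $E$ is a splitting $M$ of $\cG(\theta)$ over $J'_S$, together with isomorphisms $a^*M\cong E\boxtimes M$ and $e^*M\cong\cO_S$.
\end{definition}

\begin{lemma}\label{lem:local}
There is a finite faithfully flat morphism $\widetilde B\to(B^0)'$ over which there exist a splitting $E_0$ and an eigensplitting $M_0$ for it.
\end{lemma}

\begin{proof}
The stack $J$ is a $\Gm$-gerbe over the Picard scheme $\underline J$. So $\theta$ and $\cG(\theta)$ are pulled back from $\underline J$, and we work there. As a form relative to $B^0$, $\theta$ is translation invariant. On the abelian scheme $\underline J^0$ this is automatic. It extends to the other components because, by \eqref{eq:forms}, the relative form is preserved by translation by $\cO(c)$ for any \'etale local section $c$ of $C$.

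Let $\omega$ be an invariant relative $1$-form on $\underline J_S$, for a $B^0$-scheme $S$. It is closed, since $\underline J$ is commutative. On an invariant vector field $v$, the $p$-curvature of $d+\omega$ is $\omega(v)^p-\omega(v^{[p]})$, because $\omega(v)\in\cO_S$. Let $\widetilde B\to B^0$ classify the invariant forms $\omega$ such that
\[
\omega(v)^p-\omega(v^{[p]})=\theta(v)^p\qquad\text{for all invariant }v.
\]
Both sides are $p$-linear in $v$, so it suffices to impose this on a local basis $(v_j)$. In the coordinates $t_j=\omega(v_j)$, the equations express each $t_j^p$ as a polynomial of degree at most one. So $\cO_{\widetilde B}$ is locally free over $B^0$, with basis the monomials having all exponents less than $p$. The composite $\widetilde B\to B^0\to(B^0)'$ is thus finite and faithfully flat.

Let $\omega$ be the universal solution, and let $\kappa:C\to\underline J$ be the map $c\mapsto\cO(c)$. We have $\kappa^*\theta=\theta_C$ by \eqref{eq:forms}. By (G3),
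\[
M_0=(\cO,d+\omega)\qquad\text{and}\qquad E_0=(\cO,d+\kappa^*\omega)
\]
are splittings of $\cG(\theta)$ and $\cG(\theta_C)$ over $\widetilde B$. As relative forms, $a^*\omega=\kappa^*\omega\boxplus\omega$ by invariance, and $e^*\omega=0$. So $M_0$ is an eigensplitting for $E_0$.
\end{proof}

\begin{prop}\label{prop:kernel}
Every splitting $E$ of $\cG(\theta_C)$ over $C'_S$ has an eigensplitting, unique up to a unique isomorphism.
\end{prop}

\begin{proof}
Two eigensplittings differ by data as in Lemma \ref{lem:cft} with $N=\cO$. This gives uniqueness. By flat descent, it is then enough to prove existence when $S$ maps to $\widetilde B$. In that case $E=E_0\otimes N$ for a line bundle $N$ on $C'_S$, and
\begin{equation}\label{eq:kernel}
M=M_0\otimes\langle N,-\rangle
\end{equation}
is an eigensplitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:loc} and Proposition \ref{prop:gerbe}, there is a universal splitting $\cE$ of $\cG(\theta_C)$ on $\Loc^0\times_{(B^0)'}C'$. Let $\cP$ be its eigensplitting, a twisted line bundle on $\Loc^0\times_{(B^0)'}J'$. By Proposition \ref{prop:D0}, we may regard $\cP$ as an $\cO_{\Loc^0}\boxtimes\cD^0_{\Bun}$-module. Put
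\[
\Phi_{\cP}(\mathcal F)=R\on{pr}_{2*}(\on{pr}_1^*\mathcal F\otimes\cP).
\]

Make a base change to any scheme $S$ over $\widetilde B$. Then $N\mapsto E_0\otimes N$ identifies $J'_S$ with $\Loc^0_S$, and $M_0$ identifies twisted sheaves on $J'_S$ with ordinary sheaves. By \eqref{eq:kernel}, $\cP$ becomes the Poincar\'e bundle. So the transform over $S$ is an equivalence, by Theorem \ref{thm:mukai}.

This applies to every term of the \v Cech nerve of $\widetilde B\to(B^0)'$. The stacks and gerbes involved are disjoint unions of noetherian stacks with affine diagonal. For these, $D^b(\on{QCoh})$ is the category of bounded complexes with quasi-coherent cohomology \cite[Appendix C]{HNR}, which with its usual enhancement satisfies faithfully flat descent. Since $\Phi_{\cP}$ commutes with flat base change, it is the limit of the equivalences over the nerve. Hence it is an equivalence.
\end{proof}

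\begin{remark}
The kernel of \cite{Sh} is a multiplicative splitting of $\cG(\theta)$. Its restriction along $\kappa$ is the rank one connection of Proposition \ref{prop:gerbe}. Such a splitting is an eigensplitting, so by Proposition \ref{prop:kernel} it agrees with $\cP$.
\end{remark}

\subsection{The Hecke functor}\label{ss:hecke}
The Hecke functor is $\mathrm H=\rho_{2*}\rho_1^!$. By Lemma \ref{lem:Z} it is local over $B'$, so it defines a functor
\[
\mathrm H:D^b(\cD^0_{\Bun}\text{-}\mathrm{mod})\longrightarrow D^b(\cD_{X^\circ}\boxtimes\cD^0_{\Bun}\text{-}\mathrm{mod}).
\]

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
We first check that base change holds for the intersection defining $Z^0$. A point of $Z^0$, viewed in $T^*\cH$, has only scalar infinitesimal automorphisms, since these preserve $(F,\phi_F)$. As in Section \ref{ss:D0}, the moment map for $PGL_d$ is smooth there. So $T^*\cH$ is smooth of dimension $2\dim\cH+1$ along $Z^0$, and likewise $\dim J=2\dim\Bun+1$. The two substacks being intersected are then smooth of codimensions $n$ and $n-1$. Their intersection $Z^0$ has dimension $\dim J+1$, hence codimension $2n-1$. They are therefore Tor-independent, and
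\[
\mathrm H=\alpha_{2*}\alpha_1^*=(\iota\times\on{id})_*\,a^*.
\]
The identification of gerbes in this formula passes through $\cG_{\cH}$. Since \eqref{eq:transfer} is compatible with composition, (G2) turns it into the identity of $\cG(\theta_{\cH}|_{Z^0})$. This is the restriction of \eqref{eq:gerbes}.

By base change and the projection formula, $\mathrm H\circ\Phi_{\cP}$ has kernel
\[
(\iota\times\on{id})_*\,a^*\cP\cong(\iota\times\on{id})_*(\cE\boxtimes\cP)\cong(\iota_*\cE)\otimes_{\cO_{\Loc^0}}\cP ,
\]
where $\cE$ is restricted to $C^\circ$. By Theorem \ref{thm:loc} and Proposition \ref{prop:gerbe}, $\iota_*\cE$ is the universal connection on $\Loc^0\times X^\circ$. So the last expression is the kernel of $\Phi_{\cP,X^\circ}\circ\mathrm W$.
\end{proof}

\end{document}
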